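# Irrationality of the $q$-Harmonic Series and of $Ln_q(2)$ by a Double Geometric Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** One double series, evaluated by summing geometric progressions, shows that the $q$-analogues of the harmonic series and of $Ln(2)$ are irrational for every integer $q$ with $|q|>1$. It gives the irrationality measures $3$ and $4.8$, respectively.

## 0. Introduction

Fix an integer $q$ with $|q|>1$. The numbers studied here are

$$h_q(1):=\sum_{i=1}^{\infty}\frac1{q^i-1},\tag{0.1}$$

$$Ln_q(2):=\sum_{i=1}^{\infty}\frac{(-1)^i}{q^i-1}.\tag{0.2}$$

Erdős [E] showed that $h_q(1)$ is irrational for $q\ge2$. Borwein treated both numbers, first with Padé approximants [B1] and then with a contour integral [B2]. Amdeberhan and Zeilberger [AZ] obtained the irrationality measure $4.8$ for both, using $q$-WZ pairs and computer-generated recurrences (see [KY] for a recent extension). Sharper measures are known [BV, D, V, Z1, Z2, MVZ, CS], and we claim no record. For instance, Van Assche [V] reaches $2.51$ and $3.37$ for $q\ge 2$ with little $q$-Legendre polynomials and cyclotomic estimates.

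We prove the two theorems of [AZ] from two facts: the sum of a geometric series, and the divisibility of $q^{ks}-1$ by $q^s-1$. The proofs use no recurrences, residues, partial fractions, orthogonal polynomials, $q$-binomial coefficients or cyclotomic polynomials. There is one auxiliary polynomial, and its coefficients are never computed.

The linear forms we use are known. They are essentially those of [AZ] and [BZ] (see Remark 1), and close to those of [B2] and [V]. Our contribution is to write them as a double series in which both their size and their denominators can be read off directly. Weighting a double sum by a polynomial in each variable imitates Beukers' double integral for $\zeta(2)$ [Be]. The use of a product over $n/2<j\le n$ to clear denominators is taken from [AZ], and Lemma 3 is a standard argument.

A real number $\xi$ has *irrationality measure at most $\mu$* if, for each $\varepsilon>0$, the inequality $|\xi-u/v|>v^{-\mu-\varepsilon}$ holds for all integers $u$ and all sufficiently large integers $v$. The fraction need not be reduced, so such a $\xi$ is irrational.

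Put $Q:=|q|$, and let $c:=\prod_{k\ge1}(1-2^{-k})>0$ and $C:=\prod_{k\ge1}(1+2^{-k})<\infty$. For every finite set $E$ of positive integers,

$$c\le\prod_{k\in E}(1\pm q^{-k})\le C,\tag{0.3}$$

and likewise with $Q$ in place of $q$. Constants in $O$-terms depend only on $q$.

## 1. A double-series scheme, and the $q$-harmonic series $h_q(1)$

We carry a sign $z=\pm1$ through 1.1–1.5, so that these steps serve for both numbers.

**1.1.** The number to be approximated is

$$\xi:=\sum_{i\ge1}\frac{z^i}{q^i-1}=\sum_{i,j\ge1}z^iq^{-ij}.$$

It is $h_q(1)$ for $z=1$ and $Ln_q(2)$ for $z=-1$. The double series converges absolutely, since $ij\ge i+j-1$.

**1.2.** For $n\ge1$, define the polynomial

$$P(x):=(1-qx)(1-q^2x)\cdots(1-q^nx)=\sum_{a=0}^np_ax^a,\qquad p_a\in\mathbb Z,$$

and insert it into the double series twice:

$$S_n:=\sum_{i,j\ge1}z^iq^{-ij}\,P(q^{-i})\,P(q^{-j}).$$

The values of $P$ at negative powers of $q$ will make $S_n$ small. Its values at the other powers of $q$ will cancel denominators, because

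$$q^s-1\ \text{ divides }\ P(q^m)=\prod_{k=m+1}^{m+n}(1-q^k)\qquad(m\ge0,\ 1\le s\le n).\tag{1.2.1}$$

Indeed, one of the $n$ consecutive exponents $k$ is a multiple of $s$.

**1.3.** We first evaluate $S_n$.

**Lemma 1.** *We have $S_n=A_n\xi-B_n$, where $A_n$ is the integer $\sum_{b=0}^nz^bp_bP(q^b)$ and*

$$B_n=\sum_{1\le i\le b\le n}z^{b+i}p_b\,\frac{P(q^b)}{q^i-1}\;+\sum_{1\le j\le a\le n}z\,p_a\,\frac{P(q^{a-j})}{q^j-z}.\tag{1.3.1}$$

**Proof.** Expanding both polynomials gives $S_n=\sum_{a,b=0}^np_ap_b\,T(a,b)$, where

$$T(a,b):=\sum_{i,j\ge1}z^iq^{-ij-ai-bj}=z^bq^{ab}\sum_{i>b,\ j>a}z^iq^{-ij}.$$

The second equality uses $ij+ai+bj=(i+b)(j+a)-ab$ and $z^{-b}=z^b$.

The last sum is the series for $\xi$ with two sets of terms removed: those with $i\le b$, and those with $i>b$, $j\le a$. Sum the first set over $j$ and the second over $i$. These are geometric series, and we get

$$T(a,b)=z^bq^{ab}\Bigl(\xi-\sum_{i=1}^b\frac{z^i}{q^i-1}\Bigr)-\sum_{j=1}^a\frac{z\,q^{(a-j)b}}{q^j-z}.$$

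Now multiply by $p_ap_b$ and sum over $a$ and $b$. In the first part use $\sum_ap_aq^{ab}=P(q^b)$. In the second use $\sum_bp_bq^{(a-j)b}=P(q^{a-j})$. ∎

**1.4.** Next we estimate $S_n$ and $A_n$.

**Lemma 2.** *For all large $n$,*

$$|S_n|=Q^{-n^2+O(n)}\qquad\text{and}\qquad|A_n|\le Q^{2n^2+O(n)}.$$

*In particular, $S_n\ne0$ for all large $n$.*

**Proof.** Put $N=n+1$. We have $P(q^{-i})=0$ for $1\le i\le n$, and $c\le P(q^{-i})\le C$ for $i\ge N$ by (0.3). So only the terms with $i=N+r$, $j=N+s$ and $r,s\ge0$ contribute to $S_n$.

The term with $r=s=0$ has absolute value between $c^2Q^{-N^2}$ and $C^2Q^{-N^2}$. Since $ij\ge N^2+Nr+Ns$, the absolute values of all the other terms add up to at most

$$C^2Q^{-N^2}\bigl((1-Q^{-N})^{-2}-1\bigr)=o\bigl(Q^{-N^2}\bigr).$$

This proves the first estimate. For the second, (0.3) gives

$$\sum_{b=0}^n|p_b|\le\prod_{k=1}^n(1+Q^k)\le CQ^{n(n+1)/2},\qquad |P(q^b)|\le CQ^{n^2+n(n+1)/2}\quad(0\le b\le n).$$

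Hence $|A_n|\le C^2Q^{2n^2+n}$. ∎

**1.5.** The measure now depends only on the cost of clearing the denominator of $B_n$.

**Lemma 3.** *Let $0\le\delta<1$. Suppose that there are rational numbers $D_n$ with $|D_n|=Q^{\delta n^2+O(n)}$ such that $D_nA_n$ and $D_nB_n$ are integers. Then $\xi$ has irrationality measure at most $3/(1-\delta)$.*

**Proof.** Fix $\eta>0$. Given integers $u,v$ with $v$ large, let $n$ be the least positive integer with $Q^{(1-\delta)n^2}\ge v^{1+\eta}$. As $v\to\infty$,

$$Q^{(1-\delta)n^2}=v^{1+\eta+o(1)}\qquad\text{and}\qquad Q^{O(n)}=v^{o(1)}.$$

Lemma 2 therefore gives $|vD_nS_n|=v^{-\eta+o(1)}$, which is at most $\frac12$ for large $v$. By Lemma 1,

$$D_nA_n(v\xi-u)=vD_nS_n+(vD_nB_n-uD_nA_n),$$

and the last bracket is an integer. Adding an integer to a number in $[-\frac12,\frac12]$ cannot decrease its absolute value. Dividing by $v|D_n|$, we obtain $|A_n|\,|\xi-u/v|\ge|S_n|>0$. By Lemma 2 again,

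$$\Bigl|\xi-\frac uv\Bigr|\ge\frac{|S_n|}{|A_n|}\ge Q^{-3n^2+O(n)}=v^{-3(1+\eta)/(1-\delta)+o(1)},$$

uniformly in $u$. Since $\eta$ is arbitrary, the lemma follows. ∎

**1.6.** Take $z=1$. By (1.2.1), every fraction in (1.3.1) is an integer. So Lemma 3 applies with $D_n=1$ and $\delta=0$, and we arrive at the first result.

**Theorem 1.** *For every integer $q$ with $|q|>1$, the number $h_q(1)$ is irrational, and its irrationality measure is at most $3$ (hence at most $4.8$).*

**Remark 1.** The following link with earlier work is not used in the proofs. Write $(q)_n=(1-q)\cdots(1-q^n)$ and $\binom nk_q=(q)_n/((q)_k(q)_{n-k})$. The $q$-binomial theorem gives

$$A_n=(q)_n\sum_{k=0}^n(-z)^kq^{k(k+1)/2}\binom nk_q\binom{n+k}k_q,$$

and this sum is the sequence $b(n)$ of [AZ, 1.4 and 2.4]. Carrying out the summation over $j$ in $S_n$ produces, up to an elementary factor, the case $x=1$ of the basic hypergeometric series $I_n$ of [BZ], recalled in [Z3, §3]. The simplification comes from leaving that summation undone.

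## 2. The same scheme for $Ln_q(2)$

**2.1.** Take $z=-1$. The fractions in the first sum of (1.3.1) are still integers, by (1.2.1). Those in the second sum have denominators $q^j+1$ with $1\le j\le n$. Set

$$D_n:=\prod_{n/2<j\le n}(q^j+1).$$

**Lemma 4.** *The numbers $D_nA_n$ and $D_nB_n$ are integers, and $|D_n|=Q^{3n^2/8+O(n)}$.*

**Proof.** If $j\le n/2$, then $q^j+1$ divides $q^{2j}-1$, which divides the numerator $P(q^{a-j})$ by (1.2.1). If $j>n/2$, then $q^j+1$ is a factor of $D_n$. Thus $D_nB_n$ is an integer, and $D_nA_n$ is a product of integers. The size of $D_n$ follows from (0.3) and $\sum_{n/2<j\le n}j=\frac38n^2+O(n)$. ∎

**2.2.** Lemma 3 applies with $\delta=\frac38$. Since $3/(1-\frac38)=\frac{24}5$, this gives the second result.

**Theorem 2.** *For every integer $q$ with $|q|>1$, the number $Ln_q(2)$ is irrational, and its irrationality measure is at most $4.8$.*

**Remark 2.** The classical fact that $P(q^m)/(q)_n=\binom{n+m}n_q$ is an integer for $m\ge0$ lowers $4.8$ to $4$. Use instead

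$$D_n=\frac1{(q)_n}\prod_{n/2<t\le n}(q^{2t}-1).$$

Each term of $A_n$ and $B_n$ has a factor $P(q^m)$ with $m\ge0$, which absorbs the division by $(q)_n$. Each $s$ with $1\le s\le n$ has a multiple $t$ in $(n/2,n]$, and then both $q^s-1$ and $q^s+1$ divide $q^{2t}-1$. So $D_nA_n$ and $D_nB_n$ are integers, and Lemma 3 applies with $\delta=\frac34-\frac12=\frac14$.
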